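# A short proof of the Banakh–Valov fiberwise embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the general fiberwise embedding theorem of Banakh and Valov, with no additional hypotheses. The original proof approximates a perfect map by PL maps with fibers of the right dimension, and then transfers the parametric disjoint disks property from cubes to such maps. We avoid both steps. A product of two partitions of unity maps the domain onto part of a union of explicit cubes, and the disjoint disks property applies to these cubes directly.

## 1. The theorem and its history

Spaces are Tychonoff and maps are continuous. We write $I=[0,1]$ and let $m,n\in\{0,1,\dots,\infty\}$, with $I^\infty$ the Hilbert cube. By $\dim$ we mean the covering dimension defined by open covers. Simplicial complexes have the weak topology and simplices are closed. The *carrier* of a point is the smallest simplex containing it.

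Two maps $F,G:D\times I^n\to X$ are *disjoint over* $B\subset D$ if
$$F(\{t\}\times I^n)\cap G(\{t\}\times I^n)=\varnothing\qquad\text{for all }t\in B.$$
We recall the definitions from [BV].

- A space $X$ has the *$m$-$\overline{\mathrm{DD}}{}^n$-property* if, for every open cover $\mathcal O$ of $X$, any two maps $I^m\times I^n\to X$ are $\mathcal O$-homotopic to maps that are disjoint over $I^m$.
- A map $p:K\to M$ has $\dim_\triangle p\le n$ if there is a map $\lambda:K\to I^n$ such that all fibers of $p\triangle\lambda=(p,\lambda):K\to M\times I^n$ have dimension $\le0$.
- A map is *simplicially factorizable* if it factors through a simplicial complex.
- A space is *submetrizable* if it admits a continuous metric.
- Let $\rho$ be a continuous pseudometric on $Y$ and $\varepsilon:K\to(0,\infty)$ a map. A homotopy $h:K\times I\to Y$ is an *$\varepsilon$-homotopy* if each track $h(\{x\}\times I)$ has $\rho$-diameter $<\varepsilon(x)$.
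- The space $C(K,Y)$ has the *source limitation topology*. Its basic neighborhoods of $f$ are the sets $\{g:\rho(fx,gx)<\varepsilon(x)\text{ for all }x\}$.

The following is the general embedding theorem of [BV]. It is Theorem 4 in the arXiv version, whose numbering we use.

**Theorem A.** *Let $p:K\to M$ be a perfect map, where $K$ is paracompact and submetrizable, $\dim M\le m$ and $\dim_\triangle p\le n$. Let $Y$ be completely metrizable, and let $X\subset Y$ have the $m$-$\overline{\mathrm{DD}}{}^n$-property. Then*
$$\mathcal E(p,Y)=\{g\in C(K,Y): p\triangle g\text{ is an embedding}\}$$
*is a $G_\delta$-set whose closure contains every simplicially factorizable map $f:K\to X$.*

*More precisely, for every such $f$, every continuous pseudometric $\rho$ on $Y$ and every map $\varepsilon:K\to(0,\infty)$, there is an $\varepsilon$-homotopy $h:K\times I\to Y$ from $f$ to some $g\in\mathcal E(p,Y)$ with $h(K\times[0,1))\subset X$.*

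### Previous proofs

Pasynkov [P] proved the theorem for finite-dimensional metric compacta and $X=Y=\mathbb R^{m+2n+1}$. The only proof of the full statement that I know of is that of Banakh and Valov. It rests on two intermediate theorems:

1. Every perfect map $p$ between paracompact spaces can be approximated by perfect PL maps whose fibers have dimension $\le\dim_\triangle p$ [BV, Theorem 6]. This extends results of Dranishnikov–Uspenskij [DU] and Turygin [Tu].
2. The disjoint disks property for cubes implies its analogue for simplicial maps of the appropriate dimensions [BV, Theorem 7].

Matsuhashi and Valov [MV, Corollary 1.2] later proved a refinement for metrizable $K,M$ and separable, completely metrizable $\mathrm{LC}^{2m+n-1}$ targets. They use a selection theorem and a characterization by absorbing sets taken from [BV]. Their hypotheses do not cover Theorem A.

### What is new

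The contribution of this paper is the proof. It uses neither of the two intermediate theorems, and no selection theorem. It treats finite and infinite $m,n$ together.

The key observation is that the fibers of the approximating complex need not have the right dimension. We multiply a partition of unity on $M$ by partitions of unity on $I^n$, and split the products into small pieces. The resulting nerve $N$ may have far too large a dimension. However, the product formula itself parametrizes embedded cubes $S\times I^n\to N\times I^n$, with $\dim S\le m$, that cover the image of $K$. Only these cubes need to be moved apart.

The other ingredients are familiar. Splitting a cover along a light map is a standard device; see [DU], [Tu] and [TV, §2]. Induction over the simplices of the base, and the final passage to the limit, also occur in the work of Banakh and Valov; compare [BV2, Lemmas 2.5, 3.1, 3.2]. We prove all of these steps here.

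Apart from elementary topology, the proof of Theorem A uses only the following textbook facts (see [E1], [E2], [Hu], [S]).

**(F1)** The image of a paracompact space under a closed map is paracompact. If $p$ is perfect, so is $p\triangle g$ for every map $g$.

**(F2)** Every open cover of a paracompact space has a locally finite subordinate partition of unity. If the space has dimension $\le m$, one can arrange that at most $m+1$ of the functions are nonzero at each point.

**(F3)** (Whitehead.) Every open cover of a simplicial complex $L$ is refined by the simplices of some subdivision. If $Q$ is compact, then $L\times Q$ has the weak topology determined by the sets $\sigma\times Q$, where $\sigma$ is a simplex of $L$.

**(F4)** (Borsuk.) If $A\subset Z$ are compact metrizable ANRs, then $(Z\times\{0\})\cup(A\times I)$ is a retract of $Z\times I$.

## 2. Proof of Theorem A

Replace $M$ by its closed subspace $p(K)$, which is paracompact by (F1). Fix a continuous metric $d$ on $K$ and a map $\lambda:K\to I^n$ witnessing $\dim_\triangle p\le n$. After adding a complete compatible metric to $\rho$, we may assume that $\rho$ is itself a complete compatible metric on $Y$.

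A simplex of dimension $\le m$ embeds in $I^m$ as a retract. So the hypothesis on $X$ gives:

**(DD)** *If $D$ is a simplex of dimension $\le m$ and $\zeta>0$, then any two maps $D\times I^n\to X$ are $\zeta$-homotopic in $X$ to maps that are disjoint over $D$.*

We also need (F4) in a controlled form.

**(E)** *Let $A\subset Z$ be compact metrizable ANRs, and let $F:Z\to X$ and $\eta:Z\to(0,\infty)$ be maps. Every $\eta$-homotopy in $X$ starting at $F|A$ extends to an $\eta$-homotopy in $X$ starting at $F$.*

Indeed, (F4) gives some extension $H$. The points $z$ whose tracks have diameter $<\eta(z)$ form an open set containing $A$. Take $\varphi:Z\to I$ equal to $1$ on $A$ and to $0$ outside this open set, and use $H(z,\varphi(z)s)$.

### Step 1. A nerve and its sheets

Let $\mathcal U$ be an open cover of $K$. Call a set *small* if it lies in a member of $\mathcal U$.

Fix $z\in M$. For each $u\in I^n$, the fiber $(p\triangle\lambda)^{-1}(z,u)$ is compact and has dimension $\le0$. Partition it into finitely many small compact sets, and enlarge these to disjoint small open subsets of $K$. Since $p\triangle\lambda$ is closed, these open sets cover $p^{-1}(W)\cap\lambda^{-1}(O)$ for some open $W\ni z$ and $O\ni u$. Choose finitely many of the sets $O$ that cover $I^n$, and a partition of unity subordinate to them. Let $W_z$ be the intersection of the corresponding sets $W$.

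Apply (F2) to the cover $\{W_z\}_{z\in M}$ to get a partition of unity $(\psi_i)$ on $M$. For each $i$ we then have a finite partition of unity $(\theta_{ij})_j$ on $I^n$ such that
$$\{x\in K:\ \psi_i(px)\,\theta_{ij}(\lambda x)>0\}=\bigsqcup_l G_{ijl}.\tag{1}$$
Here the right side is a finite, possibly empty, union of disjoint nonempty small open sets.

Let $P$ be the nerve of the family $(\{\psi_i>0\})_i$, and let $\psi:M\to P$ be the map with barycentric coordinates $\psi_i$. Then $\dim P\le m$.

Let $N$ be the nerve of the family $(G_v)$, indexed by the triples $v=(i,j,l)$. The rule $(i,j,l)\mapsto i$ defines a simplicial map $\pi:N\to P$. Only finitely many vertices of $N$ lie over each vertex of $P$.

For $v=(i,j,l)$ put
$$\kappa_v(x)=\begin{cases}\psi_i(px)\,\theta_{ij}(\lambda x),&x\in G_v,\\ 0,&x\notin G_v.\end{cases}$$
By (1), the product vanishes on the boundary of $G_v$, so $\kappa_v$ is continuous. These functions form a locally finite partition of unity, and hence define a map $\kappa:K\to N$. The vertices of the carrier of $\kappa(x)$ are exactly those $v$ with $x\in G_v$.

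Let $S$ be a simplex of $P$. We write $i\in S$ for its vertices and $t_i$ for the barycentric coordinates of $t\in S$. A **sheet over $S$** is a map of the form
$$e:S\times I^n\to N\times I^n,\qquad e(t,u)=\Big(\sum_{i\in S}\sum_j t_i\,\theta_{ij}(u)\,v_{ij},\ u\Big),$$
where the $v_{ij}$ are vertices of a single simplex of $N$ and $\pi(v_{ij})=i$. Repetitions among the $v_{ij}$ are allowed.

There are only finitely many sheets over $S$. The restriction of a sheet to a face of $S$ is a sheet over that face. Moreover,
$$(\pi\times\mathrm{id})\,e(t,u)=(t,u),\tag{2}$$
so every sheet is an embedding.

**Lemma 1.** *Suppose that $p(x)=p(x')$ and that $\{x,x'\}$ is not small. Let $t=\psi(px)$, and let $S$ be its carrier. Then there are sheets $e,e'$ over $S$ with disjoint images such that*
$$e(t,\lambda x)=(\kappa x,\lambda x),\qquad e'(t,\lambda x')=(\kappa x',\lambda x').$$

*Proof.* Let $i\in S$, so that $\psi_i(px)>0$. If $\theta_{ij}(\lambda x)>0$, let $v_{ij}$ be the unique vertex $(i,j,l)$ with $x\in G_{ijl}$. This case occurs for at least one $j$. For the remaining $j$, repeat any vertex just chosen over $i$.

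This defines a sheet $e$ with $e(t,\lambda x)=(\kappa x,\lambda x)$. Its image lies in $\sigma\times I^n$, where $\sigma$ is the carrier of $\kappa x$. Define $e'$ and $\sigma'$ from $x'$ in the same way. No $G_v$ contains both $x$ and $x'$, so $\sigma\cap\sigma'=\varnothing$. ∎

### Step 2. Moving the sheets apart

For a simplex $S$ of $P$, put
$$Z_S=\pi^{-1}(S)\times I^n,\qquad Z_{\partial S}=\pi^{-1}(\partial S)\times I^n.$$
Each is the product of a finite complex and a cube, and hence a compact metrizable ANR.

Let $F$ be a map into $X$ defined at least on $Z_S$. Call $F$ *good over $S$* if $Fe$ and $Fe'$ are disjoint over $S$ whenever $e,e'$ are sheets over $S$ with disjoint images.

**Lemma 2.** *For every map $\eta:N\times I^n\to(0,\infty)$, every map $\Phi:N\times I^n\to X$ is $\eta$-homotopic in $X$ to a map that is good over all simplices of $P$.*

*Proof.* We first treat one simplex.

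*Claim.* If $F:Z_S\to X$ is good over the proper faces of $S$, then it can be made good over $S$ by an arbitrarily small homotopy in $X$ that is stationary on $Z_{\partial S}$.

There are finitely many pairs of sheets over $S$, and disjointness over a compact set survives sufficiently small perturbations. So it suffices to treat one pair $e,e'$ with disjoint images.

The maps $Fe$ and $Fe'$ are disjoint over $\partial S$ and hence, by compactness, over a neighborhood of $\partial S$. We can therefore write $S=D\cup B$, where $D$ is a simplex missing $\partial S$ and $B$ is a compact set over which $Fe$ and $Fe'$ are disjoint. (If $S$ is a vertex, take $D=S$ and $B=\varnothing$.)

By (2), the sets
$$e(D\times I^n),\qquad e'(D\times I^n),\qquad Z_{\partial S}$$
are pairwise disjoint compact ANRs in $Z_S$. Deform $F$ on the first two using (DD), keep it fixed on the third, and extend the homotopy over $Z_S$ using (E). For the resulting map $F'$, the maps $F'e$ and $F'e'$ are disjoint over $D$. If the homotopy is small enough, they are also still disjoint over $B$. This proves the claim.

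Now use $[0,\infty]$ as the time interval. By induction on $r=\dim S$, we construct an $\eta$-homotopy of $\Phi|Z_S$ that extends those already constructed over the faces of $S$, is stationary from time $r+1$ on, and ends at a map that is good over $S$.

The homotopies over the proper faces combine to one on $Z_{\partial S}$, which is stationary from time $r$ on. Extend it over $Z_S\times[0,r]$ by (E); for $r=0$ there is nothing to do. During the interval $[r,r+1]$, apply the claim. Since $Z_S$ is compact, this last deformation can be taken so small that the whole homotopy remains an $\eta$-homotopy.

By (F3), these homotopies combine to a continuous homotopy on $N\times I^n$. ∎

### Step 3. One approximation

Call a map $f:K\to X$ *admissible* if
$$f(x)=\beta(\alpha x,\lambda x)$$
for some simplicial complex $L$ and maps $\alpha:K\to L$ and $\beta:L\times I^n\to X$. Every simplicially factorizable map is admissible. For $\delta>0$ put
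$$\mathcal E_\delta=\{g\in C(K,Y):\ gx\ne gx'\text{ whenever }px=px'\text{ and }d(x,x')\ge\delta\}.$$

**Lemma 3.** *For every $\delta>0$ and every map $\varepsilon:K\to(0,\infty)$, each admissible map $f$ is $\varepsilon$-homotopic in $X$ to an admissible map in $\mathcal E_\delta$.*

*Proof.* Regard $\beta$ as a map from $L$ to $C(I^n,X)$ with the supremum metric. By (F3) there are successive subdivisions $L_1,L_2,\dots$ of $L$ such that
$$\operatorname{diam}\beta(\sigma\times\{u\})<1/k\qquad\text{for all simplices }\sigma\text{ of }L_k\text{ and all }u\in I^n.$$
For each vertex $w$ of $L_k$ put
$$U_{k,w}=\{x\in K:\ \varepsilon(x)>2/k\text{ and }\alpha x\text{ lies in the open star of }w\text{ in }L_k\}.$$
These open sets cover $K$.

Let $k(x)$ be the least $k$ with $\varepsilon(x)>2/k$, and let $C_x$ be the carrier of $\alpha x$ in $L_{k(x)}$. For $k\ge k(x)$, the carrier of $\alpha x$ in $L_k$ lies in $C_x$. Hence
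$$x\in U_{k,w}\ \Longrightarrow\ w\in C_x.\tag{3}$$

Apply Step 1 to an open cover $\mathcal U$ that refines $\{U_{k,w}\}$ and consists of sets of $d$-diameter $<\delta$. For each vertex $v$ of $N$, choose $(k_v,w_v)$ with $G_v\subset U_{k_v,w_v}$.

By (3), the assignment $v\mapsto w_v$ sends the vertices of any simplex of $N$ into a single $C_x$. It therefore extends linearly to a map $\gamma:N\to L$, and $\gamma\kappa x\in C_x$ for every $x$. Put $\Phi(y,u)=\beta(\gamma y,u)$. The homotopy
$$(x,s)\longmapsto\beta\big((1-s)\,\alpha x+s\,\gamma\kappa x,\ \lambda x\big)$$
joins $f$ to $\Phi\circ(\kappa\triangle\lambda)$. The track of $x$ lies in $\beta(C_x\times\{\lambda x\})$, so it has diameter $<\varepsilon(x)/2$.

To check continuity, note that locally $\gamma\kappa$ takes values in a finite subcomplex $L'$ of $L$. By (F3), the product $L\times L'\times I$ is a CW complex. The cells $\sigma\times\tau\times I$ for which $\sigma\cup\tau$ lies in a simplex of $L$ form a subcomplex. The map $(a,b,s)\mapsto(1-s)a+sb$ is continuous on each of these cells, and hence on this subcomplex.

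Next extend $v\mapsto1/k_v$ linearly to a map $\eta:N\to(0,\infty)$. Then $\eta\kappa<\varepsilon/2$. Regarding $\eta$ as a function on $N\times I^n$, apply Lemma 2 to deform $\Phi$ to a map $\Phi'$ that is good over every simplex. The map
$$f'(x)=\Phi'(\kappa x,\lambda x)$$
is admissible and is $\varepsilon$-homotopic to $f$ in $X$.

Finally, suppose that $px=px'$ and $d(x,x')\ge\delta$. Then $\{x,x'\}$ is not small. With $t,e,e'$ as in Lemma 1, goodness gives
$$f'(x)=\Phi'e(t,\lambda x)\ne\Phi'e'(t,\lambda x')=f'(x').$$
Thus $f'\in\mathcal E_\delta$. ∎

### Step 4. The limit

By (F1), $p\triangle g$ is always closed, so it is an embedding exactly when it is injective. Therefore $\mathcal E(p,Y)=\bigcap_k\mathcal E_{1/k}$.

We show that each $\mathcal E_\delta$ is open. Let $g\in\mathcal E_\delta$ and $z\in M$. For some $c>0$, the compact set $p^{-1}(z)\times p^{-1}(z)$ lies in the open set
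$$\{(x,x'):\ d(x,x')<\delta\ \text{ or }\ \rho(gx,gx')>2c\}.$$
Since $p$ is perfect, so does $p^{-1}(W)\times p^{-1}(W)$ for some open $W\ni z$.

Take a locally finite partition of unity $(\varphi_i)$ subordinate to these sets $W$, with corresponding constants $c_i$, and put $r(x)=\sum_i c_i\varphi_i(px)$. If $px=px'$ and $d(x,x')\ge\delta$, then $\rho(gx,gx')>r(x)+r(x')$. Hence, for every $g'\in C(K,Y)$,
$$\rho(g',g)\le r\ \Longrightarrow\ g'\in\mathcal E_\delta.\tag{4}$$
So $\mathcal E_\delta$ is open, and $\mathcal E(p,Y)$ is a $G_\delta$-set.

Now let $f$ and $\varepsilon$ be as in the theorem. Put $f_0=f$ and $\varepsilon_0=\varepsilon/3$. For $k\ge1$, Lemma 3 gives an $\varepsilon_{k-1}$-homotopy in $X$ from $f_{k-1}$ to an admissible map $f_k\in\mathcal E_{1/k}$. Choose $r_k$ as in (4) for $f_k$ and $\delta=1/k$, and put
$$\varepsilon_k=\tfrac12\min(\varepsilon_{k-1},r_k).$$

Run the $k$-th homotopy during $[1-2^{1-k},1-2^{-k}]$. This defines a map $h:K\times[0,1)\to X$ with
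$$\operatorname{diam}h\big(\{x\}\times[1-2^{-k},1)\big)\le\sum_{j\ge k}\varepsilon_j(x)\le2\varepsilon_k(x)\le2^{-k}\varepsilon(x).$$
Since $\rho$ is complete and $\varepsilon$ is locally bounded, $h(\cdot,s)$ converges locally uniformly to a map $g:K\to Y$ as $s\to1$. So setting $h(\cdot,1)=g$ extends $h$ continuously. The tracks of $h$ have diameter at most $2\varepsilon_0<\varepsilon$.

For every $k\ge1$ we have $\rho(g,f_k)\le2\varepsilon_k\le r_k$, so $g\in\mathcal E_{1/k}$ by (4). Thus $g\in\mathcal E(p,Y)$, and Theorem A is proved. ∎

### Two remarks on the hypothesis $\dim_\triangle p\le n$

**1.** For $n=\infty$ it holds automatically. Let $\bigcup_j\mathcal B_j$ be a base of $(K,d)$ with each $\mathcal B_j$ discrete, and choose maps $\lambda_j:K\to I$ with $\{\lambda_j>0\}=\bigcup\mathcal B_j$. A nonempty connected set on which all $\lambda_j$ are constant lies in every basic set that it meets, so it is a point. Hence the compact fibers of $p\triangle(\lambda_j)_j$ have dimension $\le0$.

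**2.** In [BV2], $\dim_\triangle$ is defined so that $\lambda$ may depend on a cover $\mathcal U$, subject only to the splitting property used in Step 1. Our proof covers that definition too. For $n=\infty$, use Remark 1. For finite $n$, the space $N\times I^n$ is triangulable, so every $f_k$ is simplicially factorizable. The cover in Lemma 3 is then independent of $\lambda$, and $\lambda$ can be chosen after it at each stage.

## 3. The three characterization theorems

For completeness we also deduce Theorems 1–3 of [BV], again without using any result of that paper.

The *$m$-$\mathrm{DD}^n$-property* is defined like the $m$-$\overline{\mathrm{DD}}{}^n$-property, with approximation in place of small homotopy. A space is a *$C$-space* if, for every sequence of open covers $\mathcal V_j$, there are disjoint open families $\mathcal G_j$ refining $\mathcal V_j$ whose union is a cover. We write $\dim p$ for the supremum of the dimensions of the fibers of $p$.

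**Theorem B.** *Let $X$ be completely metrizable, and consider one of the following settings.*

- *(a) $X$ is $\mathrm{LC}^{m+n}$, the spaces $K,M$ are finite-dimensional and metrizable, and $\dim p\le n$.*
- *(b) $X$ is locally contractible, the spaces $K,M$ are metrizable $C$-spaces, and $\dim p\le n$.*
- *(c) $X$ is an ANR, the spaces $K,M$ are paracompact and submetrizable, and $\dim_\triangle p\le n$.*

*Then $X$ has the $m$-$\mathrm{DD}^n$-property if and only if, for every perfect map $p:K\to M$ of the indicated kind with $\dim M\le m$, the space $C(K,X)$ contains a dense $G_\delta$-set of maps that are injective on each fiber of $p$.*

To translate these hypotheses into those of Theorem A, we use the following earlier results.

**(T1)** If $p:K\to M$ is a perfect map of metrizable spaces, then $\dim K\le\dim M+\dim p$ (the Hurewicz formula [E2]). If moreover $M$ is a $C$-space, for instance a finite-dimensional space, and $\dim p\le n<\infty$, then $\dim_\triangle p\le n$ ([TV, Theorem 1.3], extending [P]).

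**(T2)** Let $X$ be metrizable and $\mathrm{LC}^r$, with $r<\infty$. Every open cover $\mathcal O$ of $X$ has an open refinement $\mathcal O'$ with the following two properties [Hu, Chapters IV–V].

1. Any two $\mathcal O'$-near maps $I^r\to X$ are $\mathcal O$-homotopic.
2. Suppose the vertices of a complex of dimension $\le r$ are mapped to $X$ so that the vertices of each simplex go into a member of $\mathcal O'$. Then this map extends over the complex so that each simplex goes into a member of $\mathcal O$.

If $X$ is an ANR, the second property can be arranged for complexes of arbitrary dimension.

*Proof of Theorem B.* Each of the two disjoint disks properties holds for $(m,n)$ if and only if it holds for all finite $a\le m$ and $b\le n$. Indeed, smaller cubes are retracts of larger ones. Conversely, a map on $I^m\times I^n$ is joined by an arbitrarily small homotopy to its composite with the projection onto a sufficiently large finite-dimensional face $I^a\times I^b$.

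For the "if" direction, apply the hypothesis to the projections $I^a\times I^b\times\{0,1\}\to I^a$.

For the "only if" direction, the reduction to finite $a,b$ and the first part of (T2) show that $X$ has the $m$-$\overline{\mathrm{DD}}{}^n$-property. By (T1) and Remark 1, $\dim_\triangle p\le n$. By Theorem A with $Y=X$, it remains to show that simplicially factorizable maps are dense in $C(K,X)$.

We first show that, for every open cover $\mathcal O$ of $X$, each map $f:K\to X$ is $\mathcal O$-near to a simplicially factorizable map. This uses only the local hypothesis on $X$.

*Cases (a) and (c).* In case (a), $r=\dim K$ is finite and at most $m+n$, so (T2) applies. Let $\mathcal O_1$ star-refine $\mathcal O$, let $\mathcal O_1'$ be given by (T2), and let $\mathcal O_2$ star-refine $\mathcal O_1'$. By (F2), take a partition of unity $\kappa$ subordinate to $f^{-1}(\mathcal O_2)$ whose nerve has dimension $\le\dim K$. Send each vertex $v$ to a point of $f(\{\kappa_v>0\})$, and extend by (T2) to a map $\beta$ on the nerve. Then $f(x)$ and $\beta\kappa(x)$ lie in intersecting members of $\mathcal O_1$, and hence in one member of $\mathcal O$.

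*Case (b).* We use the standard coning argument for $C$-spaces, which goes back to Haver, Addis and Gresham. Choose open covers $\mathcal O_0=\mathcal O,\mathcal O_1,\dots$ such that, for $j\ge1$, the $\mathcal O_j$-star of each member of $\mathcal O_j$ contracts within a member of $\mathcal O_{j-1}$. Choose disjoint families $\mathcal G_j$, $j\ge1$, of nonempty open sets refining $f^{-1}(\mathcal O_j)$ that together cover $K$. For $G\in\mathcal G_j$, fix a contraction $c_G$ of $\operatorname{St}(f(G),\mathcal O_j)$ within some $O_G\in\mathcal O_{j-1}$.

In the nerve of this indexed cover, the vertices of any simplex have distinct levels $j$. We define $\beta$ on the nerve by induction on dimension, so that a simplex whose vertex of least level is $G$ goes into $O_G$. Send the vertex $G$ to the endpoint of $c_G$. On a simplex $G*\tau$ in which $G$ has the least level $j$, put
$$\beta\big((1-s)y+sG\big)=c_G(\beta y,s),\qquad y\in\tau.$$

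To see that this is defined, let $G'$ be the vertex of least level in $\tau$. Then $\beta(\tau)\subset O_{G'}$. The set $O_{G'}$ lies in a member of $\mathcal O_j$ and contains $f(G')$, which meets $f(G)$. Hence $\beta(\tau)\subset\operatorname{St}(f(G),\mathcal O_j)$. The formula agrees with the earlier definitions on faces.

Let $\kappa$ be a canonical map to the nerve. Then $f(x)$ and $\beta\kappa(x)$ both lie in $O_G$, where $G$ is the vertex of least level in the carrier of $\kappa x$. So $\beta\kappa$ is $\mathcal O$-near to $f$.

*From covers to the source limitation topology.* Fix a continuous pseudometric $\rho$ on $X$ and a map $\varepsilon:K\to(0,\infty)$. The space $X\times(0,\infty)$ satisfies the same local hypothesis as $X$. Apply what we have just proved to the map $f\triangle\varepsilon$ and to the cover by the sets $B\times(c,\infty)$, where $c>0$ and $B\subset X$ is open with $\operatorname{diam}_\rho B<c$. The first coordinate $f'$ of the resulting map is simplicially factorizable and satisfies $\rho(f,f')<\varepsilon$. ∎
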